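\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}\newcommand{\G}{\Gamma}
\newcommand{\la}{\lambda}\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\fo}{\mathfrak o}\newcommand{\fQ}{\mathfrak Q}
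\newcommand{\Hom}{\operatorname{Hom}}\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\pr}{\operatorname{pr}}\newcommand{\res}{\operatorname{res}}
\newcommand{\HT}{\operatorname{HT}}

\begin{document}

\title[Cycles with $p$-adic coefficients]{Cycles with $p$-adic coefficients for orthogonal groups and overconvergent Siegel modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In this paper we extend the theorem of Funke and Millson \cite{FM} on special cycles with local coefficients from dominant integral weights to arbitrary $p$-adic weights. The coefficient systems become infinite dimensional, and the generating series become overconvergent Siegel modular forms.

In this introduction the ground field is $\Q$. From \S2 on it is any totally real field, with arbitrary signatures at the real places. Let $V$ be a quadratic space of signature $(m-b,b)$, let $L$ be an even lattice in $V$ with dual $L^\#$, and put $Q(x)=\frac12(x,x)$. Let $D$ be the space of negative $b$-planes in $V_\R$. Let $\G\subset SO_0(V_\R)$ be a torsion-free group of isometries of $L$ acting trivially on $L^\#/L$, and put $M=\G\backslash D$. We fix $n\ge1$ and a coset $h\in(L^\#/L)^n$, and we put $d=nb$.

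For a dominant weight $\la=(\la_1,\dots,\la_r)$, Funke and Millson give the special cycles in $M$ coefficients in the representation $S_{[\la]}(V)$. They prove that the intersection numbers with a compact $d$-cycle are the Fourier coefficients of a holomorphic Siegel modular form of genus $n$ and weight $\la+m/2$. The case $\la=0$ is due to Kudla and Millson \cite{KM}.

Their coefficients can be written as follows. Let $B\subset GL_r$ be the upper triangular subgroup, and let $\ph$ be a polynomial on $n\times r$ matrices with $\ph(y\alpha)=\la(\alpha)\ph(y)$ for $\alpha\in B$. The cycle of $x\in V^n$ carries the function
\[
\ph_x(v)=\ph((x,v)),\qquad (x,v)=((x_i,v_j))_{i,j},
\]
of an $r$-tuple $v$ with $(v,v)=0$.

Now let $p$ be a prime and let $\la$ be any continuous character of $(\Z_p^\times)^r$, with values in $\C_p$ or in an affinoid algebra. For rational $w>0$ let $\cS^w_\la$ be the space of functions $\ph$ on $M_{n,r}(\Z_p)$ which obey the same law and are analytic on balls of radius $p^{-w}$. Then $\ph_x$ lies in a locally analytic induced representation $\cA_\la$. Its dual $\cD_\la$ is a module of distributions, of the kind used to construct eigenvarieties \cite{Ur}. Summing over $x\in h$ with $Q(x)=\beta$ gives classes
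\[
C_{\beta,\ph}\in H^d(M,\cA_\la).
\]
For singular $\beta$ they include the usual power of the Euler class.

A $w$-overconvergent form of weight $\la+m/2$ takes values in the dual of $\cS^w_\la$. It is defined on all abelian varieties with a basis of differentials in which the Hodge--Tate map is $\Z_p$-valued modulo $p^w$; see Definition \ref{def:oc}. Our main result is the following.

\begin{theorem}\label{A}
Let $N$ be a multiple of $8$ with $NQ(L^\#)\subset\Z$. For every $p$, $\la$ and $w$, and every class
\[
\xi\in H_d(M,\cD_\la)\simeq H_c^{\dim M-d}(M,\cD_\la),
\]
the generating series
\[
\sum_{\beta\ge0}\langle C_{\beta,\ph},\xi\rangle\,q^\beta\qquad(\ph\in\cS^w_\la)
\]
is the Fourier expansion of a $w$-overconvergent Siegel modular form of genus $n$, level $N$ and weight $\la+m/2$. It is a cusp form if $b$ is odd. If $r=n$, its value at any $\ph$ that vanishes on singular matrices is cuspidal.
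\end{theorem}

The class $\xi$ need not be an eigenclass, have finite slope, or be a limit of classical classes. The radius $w$ in the conclusion is the same as in the hypothesis, and this is optimal (Proposition \ref{sharp}). For dominant integral $\la$ and polynomial $\ph$ the proof gives back the theorem of \cite{FM}, including the hyperbolic case excluded there (Proposition \ref{classical}).

All weights come from one function, which is defined over the whole Siegel variety, supersingular points included. Let $\cG$ be the rigid analytic $p$-divisible group of the universal abelian variety, and let $\omega$ be the Hodge line bundle. Let $\cD$ be the module of distributions with no weight imposed.

\begin{theorem}\label{B}
For every $\xi\in H_d(M,\cD)$ there is an analytic section $\vartheta_\xi$ of $\omega^{m/2}$ on all of $\cG^r$ whose restriction to the formal torus at the standard cusp is
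\[
\vartheta_\xi(a)=\sum_{\beta\ge0}\langle C_{\beta,a},\xi\rangle\,q^\beta .
\]
Here a point $a$ of the formal torus is viewed as a locally analytic character $y\mapsto a^y$ of $M_{n,r}(\Z_p)$.
\end{theorem}

\begin{example}
Let $V$ be the space of binary quadratic forms and let $n=r=1$. For suitable isotropic $v$ the pairing $(x,v)$ is the value $x(X,Y)$, and $\xi$ is an overconvergent modular symbol. Extend $\la$ by zero to $\Z_p$, and write $C_x$ for the geodesic of $x$. Theorem \ref{A} says that
\[
\sum_{x\in\G\backslash h,\ Q(x)>0}\xi(C_x)\bigl(\la(x(X,Y))\bigr)\,q^{Q(x)}
\]
is an overconvergent cusp form of weight $\la+3/2$.
\end{example}

Series of this shape were introduced by Stevens \cite{St} and Park \cite{Pa}, as formal expansions with classical specializations at arithmetic weights. Ramsey \cite{Ra} constructed the Shimura lift between the corresponding eigencurves. Hida families of other generating series appear in \cite{LN} and \cite{Iu}. A $\Lambda$-adic family of the cycles of \cite{FM} has been announced in lectures by Kiefer (with Gehrmann); we know of no written account. We know of no earlier overconvergence theorem for these series in general signature. An argument by interpolation faces the difficulty that classical points need not be dense, already for hyperbolic $3$-manifolds \cite{CM}.

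Our proof uses the higher cohomology of a non-ample line bundle on $A\otimes L$, where $A$ is the universal abelian variety. The idea that the theory of \cite{KM} can be obtained from such bundles is due to Kallal and Venkatesh \cite{Ka}, who announced an extension to torsion coefficients. We prove what we need and use no result of theirs. Kings and Sprang \cite{KS} obtain $p$-adic measures by restricting equivariant coherent classes to formal groups. Graham, van Hoften and Howe \cite{GHH}, following Katz, deduce the overconvergence of the Eisenstein family from a function on the universal $p$-divisible group. We follow both of these ideas, and Theorem \ref{operators} is an elementary case of the Fourier theory of \cite{GHH}.

We do not discuss Hecke operators, and we give no general criterion for the series to be nonzero. Example \ref{nonzero} gives nonzero series in every weight.

In \S2 and \S3 we define the coefficient modules and the cycles, and in \S4 the overconvergent forms. In \S5 we construct the coherent classes and state their fundamental properties, which are proved in \S6. The main results follow in \S7.

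\section{Locally analytic representations of $GL(n)$ and $O(V)$}

Let $K$ be a totally real field with ring of integers $O$, and let $V$ be a nondegenerate quadratic space of dimension $m$ over $K$. Let $L$ be an $O$-lattice with $Q(L)\subset O$, and put $L^\#=\{x:(x,L)\subset O\}$. Let $\G$ be a torsion-free group of $O$-linear isometries of $L$ which acts trivially on $L^\#/L$ and lies in $SO_0$ at each real place.

A subscript $p$ denotes $p$-adic completion. We write $\fo$ for the ring of integers of $\C_p$ and also for the closed unit disc. We fix a reduced affinoid $\C_p$-algebra $R$ and a continuous character $\la:(O_p^\times)^r\to R^\times$. We view $\la$ as a character of the upper triangular group $B\subset GL_r(O_p)$.

\subsection{The general linear group}
For rational $w>0$ put $\Lambda_w=\Z_p+p^w\fo$. This is a ring and a finite union of closed discs. It is cut out by a single inequality
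\[
\Bigl|\prod_{0\le i<p^{\lceil w\rceil}}(y-i)\Bigr|\le\text{const}.
\]
Hence polynomials are dense in the Banach algebra of analytic functions on the affinoid $M_{n,r}(O\otimes\Lambda_w)$. We let $\cS^w_\la$ be the Banach module of $R$-valued analytic functions $\ph$ on this affinoid such that
\begin{equation}\label{law}
\ph(y\alpha)=\la(\alpha)\ph(y)\qquad(\alpha\in B).
\end{equation}

\subsection{The orthogonal group}
Fix a closed set
\[
\cI\subset\{v\in L_p^r:(v,v)=0\}
\]
which is stable under $\G$ and $B$. Let $\cA^j$ be the module of restrictions to $\cI$ of $R$-valued analytic functions on $\cI+p^j(L\otimes_\Z\fo)^r$, with the quotient norm. Let $\cA^j_\la$ be the closed submodule defined by $f(v\alpha)=\la(\alpha)f(v)$. Put $\cA=\bigcup_j\cA^j$ and $\cA_\la=\bigcup_j\cA^j_\la$. Let $\cD$ and $\cD_\la$ be the modules of $R$-linear functionals on these which are bounded for each $j$. If $\cI$ is an Iwahori orbit of isotropic frames, we obtain the usual locally analytic induction and its dual.

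For $x\in(L_p^\#)^n$ and a locally analytic function $\ph$ on $M_{n,r}(O_p)$ we define $\ph_x\in\cA$ by $\ph_x(v)=\ph((x,v))$. Then $\gamma\ph_x=\ph_{\gamma x}$ for $\gamma\in\G$, and $\ph_x\in\cA_\la$ if $\ph\in\cS^w_\la$.

\subsection{Integral weights}\label{integral}
Suppose that $\la$ is given by a partition for each embedding $K\to\C_p$. The polynomials satisfying \eqref{law} then form the Schur module $S_\la$. Suppose also that $V_p$ has Witt index at least $r$ at all primes above $p$; if $2r\le m$, this holds for infinitely many $p$. Take for $\cI$ the set of all isotropic tuples. Restriction to $\cI$ kills exactly the ideal generated by the $(v_i,v_j)$, so it is the harmonic projection; see \cite{KV}. Thus the $\ph_x$ with $\ph\in S_\la$ span $S_{[\la]}(V)$, and they are the coefficients used in \cite{FM}.

\section{Special cycles with $p$-adic coefficients}

Let $D$ be the product, over the real places of $K$, of the spaces of maximal negative subspaces. We view $z\in D$ as a subspace of $V_\R=V\otimes_\Q\R$. We write $b$ for its real dimension and $\pr_z$ for the orthogonal projection onto it. Put $M=\G\backslash D$ and $d=nb$. We orient the tautological bundle $\cT$ on $D$.

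Choose an integral singular cocycle representing the Thom class of $\G\backslash\cT^n$ which vanishes on simplices missing the zero section. Let $I$ be its pullback under
\[
D\times V_\R^n\longrightarrow\G\backslash\cT^n,\qquad(z,u)\longmapsto\pr_z(u).
\]
Thus $I$ is a $\G$-invariant $d$-cocycle. For a simplex $\sigma$ we write $\sigma+x$ for its translate by $x\in V^n$, and we identify $D$ with $D\times\{0\}$.

To treat all cusps at once, we take an $O$-lattice $P\subset K^n$ with $P_p=O_p^n$ and put
\[
Y=P\otimes_OL\ \subset\ Y^\#=P\otimes_OL^\#\ \subset\ V^n .
\]
The basic case is $P=O^n$. For $x\in V^n$ we put $Q(x)=\frac12((x_i,x_j))_{i,j}$.

\begin{definition}
For a coset $h\in Y^\#/Y$, let $C_{\beta,\ph}$ be the class of the equivariant cocycle on $D$
\begin{equation}\label{cycle}
\sigma\longmapsto\sum_{x\in h,\ Q(x)=\beta}I(\sigma+x)\,\ph_x .
\end{equation}
It lies in $H^d(M,\cA)$. For $\ph\in\cS^w_\la$ we take it in $H^d(M,\cA_\la)$.
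\end{definition}

A term can be nonzero only if $\sigma$ meets $D_x=\{z:z\perp x\}$. This bounds the majorant norm of $x$, so the sum is finite. It also shows that $C_{\beta,\ph}=0$ unless $\beta\ge0$, that is, unless $\beta$ is totally positive semidefinite. Two choices of $I$ differ by the coboundary of a cochain with the same support property, so they give the same class.

Suppose that $D_x\ne\emptyset$. Then $x$ spans a totally positive subspace, of dimension $t=\operatorname{rank}\beta$. The section $z\mapsto\pr_z(x)$ lies in a subbundle $\cT^t\subset\cT^n$, where it is transverse to zero with zero set $D_x$. Since the Thom class is multiplicative, $I(\,\cdot+x)$ represents
\begin{equation}\label{euler}
PD(D_x)\cup e(\cT)^{n-t}\in H^d_{\G_x}(D,D-D_x),
\end{equation}
with the induced orientation of $D_x$. Up to orientation conventions, our classes are therefore those of \cite{FM} in the situation of \S\ref{integral}.

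\begin{lemma}\label{cusp}
Let $\beta$ be singular. Then $C_{\beta,\ph}=0$ if the negative index of $V$ is odd at some real place. The same holds if $r=n$ and $\ph$ vanishes on matrices of determinant zero.
\end{lemma}

\begin{proof}
In the first case \eqref{euler} is killed by $2$. In the second case each $x$ that contributes is linearly dependent, so $\det(x,v)=0$ and $\ph_x=0$.
\end{proof}

\section{Abelian varieties and overconvergent forms}

We work over $\C_p$ and fix an isomorphism $\C\simeq\C_p$. We use the same letter for a variety and for its rigid analytic space.

\subsection{Line bundles attached to quadratic forms}
Let $A$ be a principally polarized abelian scheme of dimension $n[K:\Q]$, on which $O$ acts by Rosati-invariant endomorphisms. All line bundles on abelian schemes are rigidified at the origin, so isomorphisms between them are unique. The Poincar\'e bundle $\cP$ on $A\times A$ is symmetric and biadditive. It is also balanced: $(c,1)^*\cP=(1,c)^*\cP$ for $c\in O$.

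Write a quadratic form on a finite projective $O$-module $E$ as $Q'=\sum f_if_i'$, with linear forms $f_i,f_i'$, and put
\begin{equation}\label{LQ}
\cL_{Q'}=\bigotimes_i(f_i,f_i')^*\cP\qquad\text{on }A\otimes_OE.
\end{equation}
This depends only on $Q'$, is additive in $Q'$, and commutes with pullback by linear maps. We put
\[
X=A\otimes_OL,\qquad\cL=\cL_Q.
\]
The group $\G$ acts on the pair $(X,\cL)$.

Let $\E$ be the cotangent space of $A$ at the origin and let $\omega=\det\E$. A \emph{frame} is a $K$-linear isomorphism $\eta:\E\to K^n\otimes\C_p$.

\subsection{Cusps}
We recall Mumford's construction; see \cite[Ch.~III--V]{FC} and \cite{BL}. Take $P$ as in \S3 and a sufficiently large lattice $\Xi\subset Sym_n(K)$. Let $\fQ$ be the rigid space of characters $\beta\mapsto q^\beta$ of $\Xi$ such that
\[
-\log|q^\beta|=\operatorname{Tr}_{K/\Q}\operatorname{tr}(\nu\beta)
\]
with $\nu\in Sym_n(K\otimes\R)$ totally positive definite. It is connected, and analytic functions on it are Laurent series $\sum_{\beta\in\Xi}a_\beta q^\beta$.

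Over $\fQ$ there is a principally polarized family $A_q=\Hom(P,\mathbb G_m)/P$. For this family $X=T/Y$, where $T$ is the torus with characters $t^x$, $x\in Y^\#$. An element $l\in Y$ gives the point $q^l$ with $(q^l)^x=q^{Q(x+l)-Q(x)-Q(l)}$. The bundles \eqref{LQ} have tautological trivializations on the covering tori, compatible with sums and with linear maps. In the trivialization of $\cL$, the group $Y$ acts on $\cO(T)$ by
\[
(l\cdot f)(t)=q^{Q(l)}t^lf(q^lt).
\]
With the notation $[x]=q^{Q(x)}t^x$ we therefore have
\begin{equation}\label{action}
l\cdot[x]=[x+l],\qquad\gamma\cdot[x]=[\gamma x]\qquad(l\in Y,\ \gamma\in\G).
\end{equation}

Let $8\mid N$. The family with $P=O^n$ and its standard level $N$ structure is the \emph{standard cusp}. Let $S=S_N$ be the connected component which contains it, in the moduli space of the $A$ as above with full level $N$ structure. Then $S(\C)$ is the quotient of a product of Siegel spaces by a principal congruence subgroup $\G'(N)\subset Sp_{2n}(K)$. A \emph{cusp} is any map $\fQ\to S$ given by a family $A_q$ with a level structure.

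On $S$ there is a square root $\omega^{1/2}$ of $\omega$, of which the theta constants are sections. At a cusp, $\E=P\otimes\C_p$ has a canonical frame $\eta_{can}$, which trivializes $\omega$. We trivialize $\omega^{1/2}$ compatibly. The value of a classical modular form at $(A_q,\eta_{can})$ is then its Fourier series.

\subsection{The Hodge--Tate map}
For $A$ over $\C_p$, let $\cG\subset A$ be the open subgroup of points $a$ with $p^ka\to0$. We use the following theorem of Tate \cite[\S4]{Ta} and Fargues \cite{Fa}: every homomorphism $A[p^\infty]\to\mu_{p^\infty}$ extends uniquely to an analytic character $\chi$ of $\cG$. Necessarily $|\chi|=1$. The Hodge--Tate map is $\HT(\chi)=d\chi/\chi\in\E$.

We call $(A,\eta)$ \emph{$w$-ordinary} if $\eta(\HT(\chi))\in(O\otimes\Lambda_w)^n$ for all $\chi$. The pairs $(A_q,\eta_{can})$ are $w$-ordinary for all $w$, because the character group of the formal torus is $P_p$.

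\begin{definition}\label{def:oc}
A \emph{$w$-overconvergent form of weight $\la+m/2$ and level $N$} assigns to every $w$-ordinary pair $(A,\eta)$ with $A\in S(\C_p)$ an $R$-linear map $F(A,\eta):\cS^w_\la\to R\otimes\omega_A^{m/2}$, subject to three conditions.
\begin{enumerate}
\item[(i)] For a family of such pairs over a reduced affinoid $Z$, the maps come from a bounded map $\cS^w_\la\to R\,\widehat\otimes\,H^0(Z,\omega^{m/2})$.
\item[(ii)] $F(A,g\eta)(\ph)=F(A,\eta)(\ph\circ g)$ for every $g\in M_n(O\otimes\Lambda_w)$ that is invertible over $K\otimes\C_p$.
\item[(iii)] At every cusp, $F(A_q,\eta_{can})(\ph)=\sum_{\beta\ge0}a_\beta(\ph)q^\beta$.
\end{enumerate}
It is \emph{cuspidal} if only nonsingular $\beta$ occur in (iii).
\end{definition}

\begin{remark}
The overconvergent sheaves of \cite{Pi} and \cite{AIP} are built from frames that are congruent modulo $p^w$ to the Hodge--Tate image of a basis of a dual canonical subgroup. Such frames exist over a strict neighborhood of the ordinary locus, and they are $w$-ordinary. Unlike those papers we use no compactification, and we impose holomorphy at infinity through (iii).
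\end{remark}

\section{Special coherent classes}

\subsection{The theta bundle}
On a complex fiber of $\pi:X\to S$, the hermitian form of $\cL$ is $(\operatorname{Im}\tau)^{-1}\otimes(\,,\,)$, and the associated isogeny is $A\otimes L\to A\otimes L^\#$. So $\cL$ is nondegenerate of index $d$, and its Euler characteristic is $(-1)^d\delta$ with $\delta=|L^\#/L|^n$. By Mumford's vanishing theorem \cite[\S16]{Mu1}, $R^i\pi_*\cL=0$ for $i\ne d$. The sheaf
\[
W=R^d\pi_*\cL
\]
is locally free of rank $\delta$ and commutes with base change.

Let $Z$ be an affinoid over $S$. Write $H^*_\G$ for equivariant cohomology, the derived functor of invariant global sections. By rigid GAGA, the spectral sequence $H^i(\G,H^j(X_Z,\cL))\Rightarrow H^{i+j}_\G(X_Z,\cL)$ has a single row, and so
\begin{equation}\label{edge}
H^d_\G(X_Z,\cL)=H^0(Z,W)^\G.
\end{equation}
A $\G$-stable affinoid $X'\subset X_Z$ has no higher coherent cohomology. Restriction to it therefore gives a map
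\begin{equation}\label{res}
\res:H^0(Z,W)^\G\longrightarrow H^d(\G,H^0(X',\cL)),
\end{equation}
which is functorial in $Z$ and $X'$.

\subsection{The classes at a cusp}
Fix a cusp, an affinoid $Z\subset\fQ$ and a coset $h\in Y^\#/Y$. Let $l\in Y$ act on $V_\R^n$ by $u\mapsto u-l$. Then $\G\ltimes Y$ acts freely and properly on the contractible space $D\times V_\R^n$. For a $d$-simplex $\sigma$ in this space put
\begin{equation}\label{kappa}
\kappa_h(\sigma)=\sum_{x\in h}I(\sigma+x)\,[x].
\end{equation}

\begin{lemma}
The sum converges in $\cO(T\times Z)$ and defines a $\G\ltimes Y$-equivariant cocycle.
\end{lemma}

\begin{proof}
If $I(\sigma+x)\ne0$, then $\pr_z(x)=-\pr_z(u)$ for some $(z,u)$ in the compact image of $\sigma$. So the negative part of $x$ with respect to $z$ is bounded. Hence $|q^{Q(x)}|\le c_1e^{-c_2\|x\|^2}$ on $Z$, with $c_1,c_2>0$ independent of $x$. The coefficients are integers, and $|t^x|$ grows at most exponentially in $\|x\|$ on any affinoid in $T$. This proves convergence. The rest follows from \eqref{action}, since $I$ is an invariant cocycle.
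\end{proof}

The same estimate shows that the class of $\kappa_h$ is independent of the choice of Thom cocycle. Since $T\times Z$ is quasi-Stein,
\[
H^d(\G\ltimes Y,\cO(T\times Z))=H^d_\G(X_Z,\cL).
\]
By \eqref{edge} we may thus view $\kappa_h$ as a $\G$-invariant analytic section of $W$ over $\fQ$. Its value in $W_q=H^d(Y,\cO(T))$ is obtained by restricting \eqref{kappa} to $\{z\}\times V_\R^n$, for any $z$.

\subsection{Fundamental properties}
We need three facts. The first is that the sections $\kappa_h$ are algebraic.

\begin{theorem}\label{algebraic}
Let $8\mid N$ and $NQ(L^\#)\subset O$. There is a space $\Theta$ of $\G$-invariant algebraic sections of $W\otimes\omega^{m/2}$ on $S_N$ which, at every cusp, restricts isomorphically onto the $\C_p$-span of the $\kappa_h$.
\end{theorem}

The second is that $\cL$ is canonically trivial in isotropic directions. Consider a framed family over a reduced affinoid $Z$. For large $j$, the exponential map identifies the polydisc $p^j\Hom_\Z(O^n,\fo)\times Z\subset\Lie A$ with an open subgroup $U\subset A$. This subgroup is a module over $O\otimes\fo$. The groups
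\[
\cG_k=[p^k]^{-1}U
\]
are affinoid, and their union is $\cG$. At a cusp, $\cG_k$ has an open and closed subgroup $\cG_k^0$, the preimage of $U$ under $[p^k]$ in the covering torus.

A tuple $v\in L^r$ is a linear map $O^r\to L$. It gives a quadratic form $Q_v=Q\circ v$ on $O^r$ and a homomorphism $\mu_v:A^r\to X$. Let $\Omega_k$ be the finite union of the polydiscs
\[
v_0+p^{2k}(L\otimes_\Z\fo)^r\qquad(v_0\in L^r,\ p^{2k}\mid Q_{v_0}).
\]
It contains $\cI$. Using the $\fo$-module structure of $U$, we define
\[
\mu:\cG_k^r\times\Omega_k\to\cG_k\otimes_OL,\qquad
\mu(a,v_0+p^{2k}u)=\mu_{v_0}(a)+\mu_u(p^{2k}a).
\]
We have $\mu(a,\gamma v)=\gamma\mu(a,v)$ for $\gamma\in\G$, and $\mu(a,v\alpha)=\mu(\alpha a,v)$ for $\alpha\in GL_r(O_p)$.

\begin{theorem}\label{trivial}
If $U$ is small enough, then for all $k$ there is a trivialization $\eps$ of $\mu^*\cL$ with the following properties.
\begin{enumerate}
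\item[(i)] $\eps(a,\gamma v)=\gamma\eps(a,v)$ and $\eps(a,v\alpha)=\eps(\alpha a,v)$.
\item[(ii)] For $v\in\cI$, the value $\eps(a,v)$ depends only on $a$, $v$ and the fiber of $A$ containing $a$.
\item[(iii)] At a cusp, $\eps(a,v)$ is the tautological trivialization for $a\in(\cG_k^0)^r$ and $v\in\cI$.
\end{enumerate}
\end{theorem}

The third concerns differential operators of infinite order. The frame identifies the cotangent space of $A^r$ with $M_{n,r}(K\otimes\C_p)$. A polynomial $\ph$ on this space is thus an invariant differential operator $\ph(\partial)$ on $A^r$.

\begin{theorem}\label{operators}
Assume that all fibers over $Z$ are $w$-ordinary and that $k\ge j+w$. Then $(\ph,G)\mapsto\ph(\partial)G(0)$ extends uniquely to a bounded bilinear map
\[
\cO\bigl(M_{n,r}(O\otimes\Lambda_w)\bigr)\times\cO(\cG_k^r)\longrightarrow\cO(Z).
\]
\end{theorem}

\section{Proof of the fundamental properties}

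\subsection{Algebraicity}

\begin{lemma}\label{basis}
For each $q\in\fQ$ the $\kappa_h$ form a basis of $W_q$.
\end{lemma}

\begin{proof}
Fix $z$, and let $I^-$ be the pullback to $V_\R^n$ of a Thom cocycle of $(z^\perp)^n$. The construction \eqref{kappa} for the form $-Q$ gives cocycles
\[
\kappa^-_{h'}(\sigma)=\sum_{x\in h'}I^-(\sigma+x)[x]^{-1}
\]
for $\cL^{-1}$. Form $\kappa_h\cup\kappa^-_{h'}$ and take the constant term in $t$. The latter is a $Y$-invariant functional for the untwisted action on $\cO(T)$. The result is zero if $h\ne h'$. If $h=h'$ it is $\sigma\mapsto\sum_{x\in h}(I\cup I^-)(\sigma+x)$. Up to sign this is the class of a point in the real torus $V_\R^n/Y$, so it is nonzero. Hence the $\kappa_h$ are independent, and there are $\delta$ of them.
\end{proof}

In the next two lemmas we assume that $n[K:\Q]>1$. By Koecher's principle, every regular function on a connected finite \'etale cover of $S$ is then constant. Moreover every subgroup of finite index in $\G'(N)$ is a congruence subgroup \cite{BMS,Se}, so each such cover is dominated by some $S_{N'}$.

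\begin{lemma}\label{flat}
The bundle $W\otimes\omega^{m/2}$ is trivial on $S_{N'}$ for some multiple $N'$ of $N$.
\end{lemma}

\begin{proof}
On a finite \'etale cover, the theta group of $\cL$ is a constant Heisenberg group. It acts on $W$, and its center acts by scalars. By the Stone--von Neumann theorem \cite[\S6]{Mu2}, $W\simeq\mathcal N^{\oplus\delta}$ there, for a line bundle $\mathcal N$.

Let $g$ be the relative dimension of $X$. Multiplication by $2$ has degree $4^g$ and multiplies $c_1(\cL)$ by $4$. So $\pi_*(c_1(\cL)^i)=0$ in the rational Chow group for $i\ne g$. Grothendieck--Riemann--Roch now gives $\operatorname{ch}W=\delta\operatorname{Td}(\Lie X)$. Since $\Lie X\simeq(\Lie A)^m$, we get $c_1(W)=-\frac{\delta m}2c_1(\omega)$. Thus $\mathcal N\otimes\omega^{m/2}$ has finite order, and it becomes trivial on a further finite \'etale cover.
\end{proof}

Put $\Theta=H^0(S_{N'},W\otimes\omega^{m/2})$. This space maps isomorphically to every fiber.

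\begin{lemma}\label{constant}
At every cusp of $S_{N'}$, each $\kappa_h$ is the restriction of an element of $\Theta$.
\end{lemma}

\begin{proof}
Choose an integer $c>1$ which acts as the identity on $L^\#/L$. Let $S'$ classify the following data:
\begin{itemize}
\item points $A,A''$ of $S_{N'}$ and a principally polarized $A'$ with $O$-action;
\item $O$-linear isogenies $f_1:A'\to A$ and $f_2:A'\to A''$, each of which pulls the polarization back to $c$ times that of $A'$;
\item a square root $\omega_{A''}^{1/2}\simeq\omega_A^{1/2}$ of the resulting isomorphism $\omega_{A''}\simeq\omega_A$.
\end{itemize}
Then $S'$ is finite \'etale over $S_{N'}$. Both isogenies pull $\cL$ back to $\cL^c$. So we have a map
\[
\Phi=\operatorname{tr}_{f_1}\circ f_2^*:(W\otimes\omega^{m/2})_{A''}\longrightarrow(W\otimes\omega^{m/2})_A .
\]
Its matrix in a basis of $\Theta$ is regular on $S'$, hence constant on each component.

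The cusp lifts to $S'$, by taking
\[
A=A_q,\quad A'=A_{q^c},\quad A''=A_{q^{c^2}},\quad f_1(t)=t,\quad f_2(t)=t^c.
\]
Here $A'\otimes L$ is the quotient of $T$ by the points $q^l$, $l\in cY$. Under $f_2$, the monomial $[x]$ for $q^{c^2}$ pulls back to the monomial $[cx]$ for $q$. Therefore $f_2^*\kappa_h(q^{c^2})\in H^d(cY,\cO(T))$ is represented by
\[
\sigma\longmapsto\sum_{x\in h}I\bigl(c^{-1}(\sigma+cx)\bigr)[cx].
\]
We may omit the factor $c^{-1}$, since it only changes the choice of Thom cocycle. The trace of $f_1$ is corestriction from $cY$ to $Y$. It replaces the sum over $\{cx:x\in h\}$ by the sum over its $Y$-translates, which make up $h$. Hence $\Phi\kappa_h(q^{c^2})=\kappa_h(q)$, up to a nonzero constant coming from $\omega^{m/2}$.

Let $f(q)=\sum_{\beta\in\Xi}a_\beta q^\beta$ be the coordinate vector of $\kappa_h$ in the basis of $\Theta$. We have shown that $f(q)=Hf(q^{c^2})$ for a constant matrix $H$. So $a_\beta=H^ia_{\beta/c^{2i}}$ for all $i$, where coefficients outside $\Xi$ are zero. It follows that $a_\beta=0$ for $\beta\ne0$.
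\end{proof}

\begin{proof}[Proof of Theorem \ref{algebraic}]
First let $n[K:\Q]>1$. Lemmas \ref{basis} and \ref{constant} prove the theorem at level $N'$. The sections are $\G$-invariant because the $\kappa_h$ are.

It remains to descend to level $N$. A translation in $\G'(N)$ acts on the standard cusp by multiplying $q$ by a character of finite order. This character is trivial on $Q(Y^\#)$, because $NQ(L^\#)\subset O$. So the translation fixes all $[x]$ and all $\kappa_h$, and it acts trivially on $\Theta$. Applying this at the $\G'(1)$-translates of the standard cusp, we see that all conjugates of these translations act trivially. They generate $\G'(N)/\G'(N')$, by the Gauss decomposition over the local factors of $O/N'$. Hence $\Theta$ descends to $S_N$.

Now let $n=1$ and $K=\Q$. Fix a Tate curve $A_{q_0}$ in the standard cusp, and map $S$ to the variety of genus $2$ by $A\mapsto A\times A_{q_0}$. By the K\"unneth formula, the theta bundle pulls back to $W\otimes W_{q_0}$. Every cusp maps into a cusp of genus $2$, and $\kappa_{(h,h')}$ pulls back to $\pm\kappa_h(q)\otimes\kappa_{h'}(q_0)$. Let $\Theta$ be spanned by the contractions of the sections of genus $2$ with linear forms on $W_{q_0}$. By Lemma \ref{basis}, it restricts onto the span of the $\kappa_h$ at each cusp. The restriction is injective because Tate curves are Zariski dense.
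\end{proof}

\subsection{The isotropic trivialization}
We use a splitting of the Poincar\'e biextension, in the sense of Mazur and Tate \cite{MT}.

\begin{lemma}\label{split}
If $U$ is small enough, then $\cP$ has a symmetric, bimultiplicative and balanced trivialization $s$ on $U\times_ZU$.
\end{lemma}

\begin{proof}
For $a'\in A$, the bundle $\cP|_{A\times a'}$ defines an extension of $A$ by $\mathbb G_m$. The splittings of its Lie algebra form the fiber over $a'$ of the universal vector extension $A^\natural\to A$ \cite{MM}. Choose a $K$-linear section of $\Lie A^\natural\to\Lie A$. For small $U$ it exponentiates to an $O$-linear section $U\to A^\natural$. After shrinking $U$, the corresponding Lie algebra splittings exponentiate to a bimultiplicative and balanced trivialization $s$. After shrinking again, $s(a,a')/s(a',a)$ is the exponential of an alternating balanced form in $\log a$ and $\log a'$. We divide $s$ by the exponential of half of this form.
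\end{proof}

By \eqref{LQ}, $s$ gives trivializations $s_{Q'}$ of all the $\cL_{Q'}$ on $U\otimes_OE$. They are compatible with sums and with linear maps.

\begin{proof}[Proof of Theorem \ref{trivial}]
First let $v\in L^r\cap\Omega_k$, and write $Q_v=p^{2k}Q'$. Then $\mu_v^*\cL=[p^k]^*\cL_{Q'}$, and we trivialize it on $\cG_k^r$ by
\[
\eps_v=[p^k]^*s_{Q'}.
\]
We claim that the $\eps_v$ interpolate analytically. Define a quadratic form on $L\oplus L$ by $Q''(x,x')=(x,x')+p^{2k}Q(x')$, so that
\[
Q(x+p^kx')=Q(x)+Q''(p^kx,x').
\]
For $v=v_0+p^{2k}u$, we apply this identity to the points $\mu_{v_0}(a)$ and $\mu_u(p^ka)$. It shows that
\[
\eps(a,v)=\eps_{v_0}(a)\cdot s_{Q''}\bigl(\mu_{v_0}(p^ka),\mu_u(p^ka)\bigr)
\]
is an analytic trivialization of $\mu^*\cL$ over the polydisc around $v_0$. If $u\in L^r$, then $Q_v=Q_{v_0}+p^{2k}Q''\circ(v_0,u)$, and hence $\eps(a,v)=\eps_v(a)$. This proves the claim. The points of $L^r$ are Zariski dense in $\Omega_k$, so $\eps$ is determined by the $\eps_v$.

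For $v\in L^r\cap\Omega_k$ and $\alpha\in M_r(O)\cap GL_r(O_p)$, (i) follows from $Q_{\gamma v}=Q_v$ and $Q_{v\alpha}=Q_v\circ\alpha$. It extends to all $v$ by Zariski density, and to all $\alpha$ by continuity.

The construction commutes with base change, and $\eps_v(a)$ does not change when we increase $k$ or shrink $U$. On a small $U$, two choices of $s$ differ by the exponential of a bilinear form. This multiplies $\eps_v(a)$ by the exponential of an expression that is linear in $Q_v$. If $v\in L^r$ tends $p$-adically to a point of $\cI$, then $Q_v\to0$, so this factor tends to $1$. This proves (ii).

For (iii) we may now take $s$ to be tautological. Then each $\eps_v$ is tautological on $(\cG_k^0)^r$, and hence so is $\eps$.
\end{proof}

\subsection{Differential operators}

\begin{proof}[Proof of Theorem \ref{operators}]
Polynomials are dense, and $\cO(Z)$ is complete for the supremum norm. So it suffices to prove, for polynomial $\ph$ and at each point of $Z$, that
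\begin{equation}\label{bound}
|\ph(\partial)G(0)|\le C\,\|\ph\|\,\|G\|,\qquad C=\#A[p^k]^r.
\end{equation}
The map $[p^k]:\cG_k^r\to U^r$ is a Galois cover with group $A[p^k]^r$. Extend each character of this group to an analytic character $\chi$ of $\cG^r$. Decomposing $G$ into isotypic parts, we obtain
\[
G=\sum_\chi\chi\cdot(G_\chi\circ[p^k]),\qquad G_\chi\in\cO(U^r),\qquad\|G_\chi\|\le C\|G\|.
\]
Put $y_\chi=\eta(d\chi/\chi)$. By the Leibniz rule,
\[
\ph(\partial)G(0)=\sum_\chi\ph(y_\chi+p^k\partial)G_\chi(0).
\]
By hypothesis, $y_\chi\in M_{n,r}(O\otimes\Lambda_w)$. Use coordinates given by a $\Z$-basis of $O$. The $J$-th Taylor coefficient of $\ph$ at $y_\chi$ is bounded by $p^{w|J|}\|\ph\|$, and $|\partial^JG_\chi(0)|\le p^{j|J|}\|G_\chi\|$. Since $k\ge j+w$, this gives \eqref{bound}.
\end{proof}

\section{Main result}

Let $N$ be as in Theorem \ref{algebraic}. Fix $h\in(L^\#/L)^n$, and let $\theta_h\in\Theta$ be the section that restricts to $\kappa_h$ at the standard cusp.

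\begin{theorem}\label{main}
Let $K$ be any totally real field.
\begin{enumerate}
\item[(a)] For $\xi\in H_d(M,\cD_\la)$ there is a $w$-overconvergent form $F$ of weight $\la+m/2$ and level $N$ whose expansion at the standard cusp is
\[
F(A_q,\eta_{can})(\ph)=\sum_{\beta\ge0}\langle C_{\beta,\ph},\xi\rangle\,q^\beta\qquad(\ph\in\cS^w_\la).
\]
In the cases of Lemma \ref{cusp}, $F(\ph)$ is cuspidal.
\item[(b)] For $R=\C_p$ and $\xi\in H_d(M,\cD)$ there is an analytic section $\vartheta_\xi$ of $\omega^{m/2}$ on $\cG^r$, over all of $S$, which equals $\sum_{\beta\ge0}\langle C_{\beta,a},\xi\rangle q^\beta$ at the points $a$ of the formal torus at the standard cusp.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Construction.} Take a framed family over a reduced affinoid $Z$. Working locally, we trivialize $\omega^{1/2}$. By \eqref{res} we have a class
\[
\res\theta_h\in H^d\bigl(\G,H^0(\cG_k\otimes L,\cL)\bigr).
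\]
For $f\in H^0(\cG_k\otimes L,\cL)$ put
\[
f^\flat=\mu^*f/\eps\in\cO(\cG_k^r\times\Omega_k).
\]
By Theorem \ref{trivial}(i), the map $f\mapsto f^\flat$ is $\G$-equivariant, and $f^\flat(a,v\alpha)=f^\flat(\alpha a,v)$. Restricting $v$ to $\cI$, we view $f^\flat$ as an element of $\cO(\cG_k^r)\widehat\otimes\cA^{2k}$. For (b) we put
\[
\vartheta_\xi=\langle(\res\theta_h)^\flat,\xi\rangle\in\cO(\cG_k^r).
\]
These functions glue as $k$ and $Z$ vary, by Theorem \ref{trivial}(ii) and the functoriality of $\res$.

For (a), assume that the family is $w$-ordinary, and take $k\ge j+w$. We extend Theorem \ref{operators} to $R$-valued $\ph$ by completed tensor product. Applying it to the coefficients of $f^\flat$, as a power series in $v$, we get
\[
J_\ph(f)(v)=\ph(\partial)f^\flat(0,v)\in R\,\widehat\otimes\,\cO(Z\times\Omega_k).
\]
This is bounded in $\ph$ and $f$, and $\G$-equivariant in $f$. Put $\ph^\alpha(y)=\ph(y\alpha)$. For polynomial $\ph$ the chain rule gives
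\[
J_\ph(f)(v\alpha)=J_{\ph^\alpha}(f)(v),
\]
and by continuity this holds for all $\ph$. If $\ph\in\cS^w_\la$ and $\alpha\in B$, the right side is $\la(\alpha)J_\ph(f)(v)$. Expanding in a Schauder basis of $\cO(Z)$, we see that $J_\ph(f)$ restricts on $\cI$ to an element of $\cO(Z)\widehat\otimes\cA_\la^{2k}$. We define
\[
F(\ph)=\langle J_\ph(\res\theta_h),\xi\rangle\in R\,\widehat\otimes\,\cO(Z).
\]
It is bounded in $\ph$, because $\xi$ is represented by a finite chain. As before, its value at a point does not depend on $Z$, $U$ or $k$. This gives condition (i) of Definition \ref{def:oc}. For polynomial $\ph$, the operator $\ph(\partial)$ depends only on $\ph\circ\eta$. By continuity this gives condition (ii).

\smallskip
\emph{Fourier expansion.} Let $A=A_q$ at the standard cusp. The inclusion of $\cG_k^0\otimes L$ in $X$ lifts $\G$-equivariantly to $T$. So restriction to it factors as
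\[
H^d(\G\ltimes Y,\cO(T))\to H^d(\G,\cO(T))\to H^d(\G,\cO(\cG_k^0\otimes L)).
\]
By \eqref{edge}, the equivariant class determined by $\theta_h$ is the class of \eqref{kappa}. Hence the restriction of $\res\theta_h$ is represented by the cocycle on $D$
\[
\sigma\longmapsto\sum_{x\in h}I(\sigma+x)\,q^{Q(x)}t^x .
\]
By Theorem \ref{trivial}(iii), $(t^x)^\flat(a,v)=a^{(x,v)}$ for $v\in\cI$. Comparing with \eqref{cycle}, we obtain (b).

Since $\cG_k^0$ is open and closed in $\cG_k$, the map $J_\ph$ factors continuously through the same restriction. For $y\in M_{n,r}(O_p)$, the operator $\ph(\partial)$ sends $a^y$ to a function with value $\ph(y)$ at the identity. This is clear for polynomials and follows in general by continuity. Thus $J_\ph(t^x)=\ph_x$, and $J_\ph(\res\theta_h)$ is represented by
\[
\sigma\longmapsto\sum_\beta q^\beta\sum_{x\in h,\ Q(x)=\beta}I(\sigma+x)\,\ph_x .
\]
The series converges in $\cA_\la^{2k}$. Pairing it with $\xi$ term by term gives the expansion in (a).

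At any other cusp, $\theta_h$ is a constant linear combination of the $\kappa_{h'}$, by Theorem \ref{algebraic}. The same calculation expresses $F$ there as that combination of the generating series of the cosets $h'$. This gives condition (iii). Together with Lemma \ref{cusp}, it also gives the cuspidality.
\end{proof}

For $K=\Q$ we have now proved Theorems \ref{A} and \ref{B}. We next recover the classical theorem.

\begin{proposition}\label{classical}
In the situation of \S\ref{integral}, let $\xi\in H_d(M,S_{[\la]}(V)^*)$. Then the series $\sum_\beta\langle C_{\beta,\ph},\xi\rangle q^\beta$, $\ph\in S_\la$, is a holomorphic modular form of weight $\la+m/2$.
\end{proposition}

\begin{proof}
For polynomial $\ph$, the function $J_\ph(f)$ depends only on a finite jet of $f$ at the origin. Near the origin $\eps=\mu^*s_Q$, since this holds for $v\in L^r$. The jet of $f/s_Q$ is that of a finite linear combination of functions $\exp\langle x,\log(\cdot)\rangle$ with $x\in V^n$. So $J_\ph(f)$ lies in the span $S_{[\la]}(V)$ of the $\ph_x$, and we can pair with $\xi$.

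Over an affine open subset of $S$, we may replace $\cG_k\otimes L$ by an infinitesimal neighborhood of the origin, and use formal exponentials in Lemma \ref{split}. The construction is then algebraic. Hence $F$ is an algebraic section of $S_\la(\E)\otimes\omega^{m/2}$ on $S$. Its expansions are computed as above, and they involve only $\beta\ge0$.
\end{proof}

The congruence conditions of \cite{FM} reduce to ours by shrinking $L$ and $\G$. This loses nothing, because in characteristic zero the homology of a subgroup of finite index maps onto that of $\G$.

Finally we show that the radius cannot be improved.

\begin{proposition}\label{sharp}
Let $K=\Q$, $r=1$ and $R=\C_p$. Put $\ph(y)=\la(y_1)$ if $y_1\in\Z_p^\times$, and $\ph(y)=0$ otherwise. Suppose that $\sum_\beta\langle C_{\beta,\ph},\xi\rangle q^\beta\ne0$. Then the following are equivalent.
\begin{enumerate}
\item[(a)] The character $\la$ extends analytically to $\Z_p^\times+p^w\fo$.
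\item[(b)] The series is the expansion of an analytic section $f$ of $\omega^{m/2}$ on the $w$-ordinary pairs, with $f(A,c\eta)=\la(c)f(A,\eta)$ for $c\in\Z_p^\times$.
\end{enumerate}
\end{proposition}

\begin{proof}
If (a) holds, then $\ph\in\cS^w_\la$, and we take $f=F(\ph)$. If (b) holds, choose $q$ with $f(A_q,\eta_{can})\ne0$. Then $c\mapsto f(A_q,c\eta_{can})/f(A_q,\eta_{can})$ is the required extension.
\end{proof}

\begin{example}\label{nonzero}
Let $K=\Q$ and $L=L_1\perp L_2$, with $L_2$ positive definite, and let $v\in\cI\cap L_{2,p}^r$. Let $\G_1\subset\G$ act trivially on $L_2$, and take $\xi_1\in H_d(\G_1,\Q)$. The Dirac distribution at $v$ is $\G_1$-invariant. Its product with $\xi_1$ gives a class $\xi\in H_d(M,\cD_\la)$ for every $\la$. By \eqref{cycle}, the generating series of $\xi$ for $h=(h_1,h_2)$ is the Kudla--Millson series of $\xi_1$ multiplied by
\[
\sum_{x\in h_2}\ph((x,v))\,q^{Q(x)}.
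\]
This factor is nonzero if $h_2$ has a unique shortest element $x$ and $\ph((x,v))\ne0$. For instance, let $n=r=1$ and $p\equiv1\bmod4$, and take $L_2=\Z^2$ with $Q=3(x_1^2+x_2^2)$. Put $h_2=(\frac16,0)+\Z^2$ and $v=(1,\sqrt{-1})$. Then any $\xi_1$ with nonzero Kudla--Millson series gives, for every $\la$, a class $\xi$ to which Proposition \ref{sharp} applies.
\end{example}

\end{document}
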